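\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the joint transitivity criterion for linear iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donoso, Koutsogiannis and Sun characterized the joint transitivity of linear iterates of commuting homeomorphisms in a minimal system. We give a short proof of their theorem, for any number of transformations, using only point-set topology. The proof involves no invariant measures, regionally proximal relations or structure theory.
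\end{abstract}

\maketitle

\section{Introduction - Main result}

\subsection{The joint ergodicity problem}
Consider commuting invertible measure-preserving transformations $T_1,\dots,T_d$ of a standard probability space $(X,\mathcal B,\mu)$. The sequences $(T_1^n)_n,\dots,(T_d^n)_n$ are called \emph{jointly ergodic} when
\[
\frac1N\sum_{n=1}^N\prod_{i=1}^d f_i\circ T_i^n\longrightarrow\prod_{i=1}^d\int f_i\,d\mu
\quad\text{in }L^2(\mu)
\]
for all $f_1,\dots,f_d\in L^\infty(\mu)$. Furstenberg \cite{F77} proved that distinct nonzero powers of a weakly mixing transformation have this property. Berend and Bergelson then settled the general case.

\begin{theorem}[\cite{BB}]\label{T:BB}
Joint ergodicity of $(T_1^n)_n,\dots,(T_d^n)_n$ is equivalent to the ergodicity of $T_1\times\dots\times T_d$ together with that of every $T_i^{-1}T_j$, $i\ne j$.
\end{theorem}

\subsection{The joint transitivity problem}
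Now let $S_1,\dots,S_k$ be commuting homeomorphisms of a compact metric space $X$, and let $G=\langle S_1,\dots,S_k\rangle$ be the group they generate. The system $(X,S_1,\dots,S_k)$ is \emph{minimal} if all $G$-orbits are dense. A homeomorphism $T$ is \emph{transitive} if some orbit $\{T^nx:n\in\Z\}$ is dense.

\begin{definition}
For $T_1,\dots,T_d\in G$, the sequences $(T_1^n)_n,\dots,(T_d^n)_n$ are \emph{jointly transitive} if $\{(T_1^nx,\dots,T_d^nx):n\in\Z\}$ is dense in $X^d$ for every $x$ in some dense $G_\delta$ subset of $X$.
\end{definition}

Glasner \cite{G94} obtained this property for the powers of a minimal weakly mixing homeomorphism. Simpler arguments and extensions under mixing hypotheses can be found in \cite{Mo,KO,CM,HSY}. The counterpart of Theorem~\ref{T:BB} is due to Donoso, Koutsogiannis and Sun, and it is the result we reprove.

\begin{theorem}[{\cite[Theorem 1.6]{DKS}}]\label{T:main}
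Suppose that $(X,S_1,\dots,S_k)$ is minimal and that $T_1,\dots,T_d\in G$. Joint transitivity of $(T_1^n)_n,\dots,(T_d^n)_n$ is equivalent to the following pair of conditions:
\begin{enumerate}
\item[$(i)$] $T_i^{-1}T_j$ is transitive on $X$ whenever $i\neq j$;
\item[$(ii)$] $T_1\times\dots\times T_d$ is transitive on $X^d$.
\end{enumerate}
\end{theorem}

The proof in \cite{DKS} is an induction on $d$ that passes to the maps $R_i=T_1^{-1}T_i$. Its hard step is to show that $R_2\times\dots\times R_d$ is transitive, which is done by reducing to the maximal equicontinuous factor. The reduction uses dynamical cubes, the theorem that regional proximality is an equivalence relation, the $O$-diagram, an infinite construction of difference sets, and Poincar\'e recurrence.

For $d=2$ the hard step is just condition $(i)$. Glasner \cite{G26} independently gave a short proof for two commuting minimal homeomorphisms, and stated the version for $d$ of them with the details omitted. His argument derives the density of $\{(T_1^nx,\dots,T_d^nx):x\in X,\ n\in\Z\}$ from $(i)$ alone. That implication fails for $d=3$, as the circle rotations by $\alpha,2\alpha,3\alpha$ with $\alpha$ irrational show, so a further ingredient is needed. It is also reported in \cite{DKS} that Charamaras, Richter and Tsinas proved a special case by elementary means; we have not seen their argument. For $d\ge3$, the only complete proof known to us is the one in \cite{DKS}.

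We keep the induction of \cite{DKS} and finish it with the covering argument of \cite{G26}. What is new here is the proof of the hard step. We give $G$ a topology in which transitivity means density. If $G$ were a topological group, the step would be immediate, because the continuous surjection $(g_1,\dots,g_d)\mapsto(g_1^{-1}g_2,\dots,g_1^{-1}g_d)$ would preserve density. In general it is not one, but a single lemma on finite covers (Lemma~\ref{L:key}) makes up for this. One application of the lemma gives continuity up to a closure, and a second removes the closure.

\subsection{Structure of the paper}
Section~\ref{S:2} restates joint transitivity in terms of open sets and introduces the topology on $G$. Section~\ref{S:3} contains the hard step, followed by the proof of Theorem~\ref{T:main}. The only outside result used is Baire's theorem.

\section{Background material and useful facts}\label{S:2}

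\noindent\textbf{Definitions and conventions.}
From now on $G$ acts minimally on $X$, and $e$ is its identity. For $A\subseteq G$ we write $AA^{-1}=\{ab^{-1}:a,b\in A\}$. We use three standard facts.
\begin{enumerate}
\item[(F1)] For each nonempty open $U\subseteq X$ there is a finite $F\subseteq G$ with $X=\bigcup_{f\in F}fU$. This follows from minimality and compactness.
\item[(F2)] If finitely many closed sets cover a nonempty topological space, one of them has nonempty interior. Indeed, a finite intersection of dense open sets is dense.
\item[(F3)] A homeomorphism $T$ of a compact metric space is transitive if and only if, for all nonempty open $U,V$, some $n\in\Z$ satisfies $T^nU\cap V\ne\emptyset$. Indeed, a dense orbit visits both $U$ and $V$. For the converse, apply Baire's theorem to the sets $\bigcup_nT^{-n}V$, with $V$ in a countable base.
\end{enumerate}

\subsection{An equivalent form of joint transitivity}
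Given $T_1,\dots,T_d\in G$ and $U\subseteq X$, put
\[
D(U)=\overline{\{(T_1^nx,\dots,T_d^nx):x\in U,\ n\in\Z\}}\subseteq X^d .
\]
The next lemma is well known (see \cite{Mo} or \cite[Lemma 2.1]{DKS}).

\begin{lemma}\label{L:baire}
If $D(U)=X^d$ for every nonempty open $U\subseteq X$, then $(T_1^n)_n,\dots,(T_d^n)_n$ are jointly transitive.
\end{lemma}

\begin{proof}
For each nonempty open $V\subseteq X^d$, the set $\{x:(T_1^nx,\dots,T_d^nx)\in V\text{ for some }n\}$ is open, and by hypothesis it is dense. Intersect these sets over a countable base of $X^d$ and apply Baire's theorem.
\end{proof}

\subsection{A topology on the acting group}
For nonempty open $U,V\subseteq X$, let
\[
N(U,V)=\{g\in G: gU\cap V\neq\emptyset\}.
\]
These sets are nonempty by minimality, and $N(X,X)=G$. Since $G$ is abelian,
\begin{equation}\label{E:inv}
N(hU,hV)=N(U,V)\qquad\text{for all }h\in G.
\end{equation}
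The topology defined below is of the same kind as the $\tau$-topology of Furstenberg and Ellis (see \cite{F63,EE}), whose theory we do not need. The proof of part (a) is a form of Furstenberg's intersection trick \cite{F67}.

\begin{lemma}\label{L:top}
\leavevmode
\begin{enumerate}
\item[(a)] The sets $N(U,V)$ form a base of a topology on $G$, in which translations and inversion are homeomorphisms.
\item[(b)] Every neighborhood of $e$ contains a set $N(U,U)$.
\item[(c)] For $T_1,\dots,T_d\in G$, the map $T_1\times\dots\times T_d$ is transitive if and only if, for all nonempty open $O_1,\dots,O_d\subseteq G$, some $n\in\Z$ satisfies $T_i^n\in O_i$ for all $i$. In particular, $T\in G$ is transitive if and only if $\{T^n:n\in\Z\}$ is dense in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g\in N(U,V)\cap N(U',V')$. By minimality there is $h\in G$ for which the open set $B=(U\cap g^{-1}V)\cap h(U'\cap g^{-1}V')$ is nonempty. Then, using \eqref{E:inv},
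\[
g\in N(B,gB)\subseteq N(U,V)\cap N(hU',hV')=N(U,V)\cap N(U',V').
\]
So we have a base. It is preserved by translations and inversion, because $gN(U,V)=N(U,gV)$ and $N(U,V)^{-1}=N(V,U)$.

(b) If $e\in N(U,V)$, then $U\cap V\ne\emptyset$ and $N(U\cap V,U\cap V)\subseteq N(U,V)$.

(c) It suffices to consider $O_i=N(U_i,V_i)$. The condition is then (F3) for the boxes $U_1\times\dots\times U_d$ and $V_1\times\dots\times V_d$.
\end{proof}

All topological notions in $G$ refer to this topology. It need not be Hausdorff, and we never assume that multiplication is jointly continuous.

\section{The proof of the main result}\label{S:3}

\subsection{Changing one coordinate of a transitive product}
Our main tool says that transitivity of a product survives an elementary row operation, provided the new coordinate is itself transitive.

\begin{theorem}\label{T:row}
Let $T_1,\dots,T_d\in G$ and $2\le j\le d$. Suppose that $T_1\times\dots\times T_d$ and $R=T_1^{-1}T_j$ are transitive. Then the product remains transitive when $T_j$ is replaced by $R$.
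\end{theorem}

It rests on the following lemma, which takes the place of the difference set and recurrence arguments of \cite[Lemmas 3.2 and 3.3]{DKS}. Passing from a finite cover to a difference set is a familiar device, as in the proof of the open mapping theorem.

\begin{lemma}\label{L:key}
Let $R\in G$ be transitive, let $Q_1,\dots,Q_s\in G$, and let $O$ be a neighborhood of $e$. Put
\[
E=\{R^m: m\in\Z\text{ and }Q_1^m,\dots,Q_s^m\in O\}.
\]
Then $WW^{-1}\subseteq\overline E$ for some nonempty open $W\subseteq G$. In particular, $\overline E$ is a neighborhood of $e$.
\end{lemma}

\begin{proof}
Choose $U$ with $N(U,U)\subseteq O$, take $F$ as in (F1), and fix $x\in X$. The finitely many sets
\[
C=\{n\in\Z: Q_i^nx\in f_iU\text{ for }1\le i\le s\},\qquad (f_1,\dots,f_s)\in F^s,
\]
cover $\Z$. The powers of $R$ are dense in $G$, so the closures of the corresponding sets $A=\{R^n:n\in C\}$ cover $G$. By (F2), we can fix $C$ so that $\overline A$ contains a nonempty open set $W$.

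If $n,n'\in C$, then $Q_i^{n-n'}$ sends $Q_i^{n'}x\in f_iU$ to $Q_i^nx\in f_iU$. Hence $Q_i^{n-n'}\in N(f_iU,f_iU)=N(U,U)\subseteq O$ for all $i$, which shows that $AA^{-1}\subseteq E$.

The map $(a,b)\mapsto ab^{-1}$ is continuous in each variable separately. Therefore $ab^{-1}\in\overline E$ holds first for $a\in\overline A$, $b\in A$, and then for all $a,b\in\overline A$. Thus $WW^{-1}\subseteq\overline E$. Finally, $WW^{-1}$ contains $e$ and is open, being a union of translates of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:row}]
Let $O_1,\dots,O_d\subseteq G$ be nonempty and open. By Lemma~\ref{L:top}(c), we need an integer $\ell$ with $R^\ell\in O_j$ and $T_i^\ell\in O_i$ for all $i\ne j$.

\emph{Step 1: reaching the closure of $O_j$.}
Fix $a\in O_j$ and apply Lemma~\ref{L:key} with $s=1$, $Q_1=R$ and $O=a^{-1}O_j$. In this case $E\subseteq O$, so we get a nonempty open $W$ with
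\[
aWW^{-1}\subseteq\overline{O_j}.
\]
This inclusion persists if $W$ is translated or shrunk, so we may assume $W\subseteq O_1$. As $T_1\times\dots\times T_d$ is transitive, there is $n$ with $T_1^n\in W$, $T_j^n\in aW$, and $T_i^n\in O_i$ for $i\ne1,j$. Since $R^n=T_j^nT_1^{-n}$, we obtain
\[
R^n\in\overline{O_j}\qquad\text{and}\qquad T_i^n\in O_i\quad\text{for all }i\ne j.
\]

\emph{Step 2: removing the closure.}
The set $O'=\bigcap_{i\ne j}T_i^{-n}O_i$ is a neighborhood of $e$. By Lemma~\ref{L:key}, so is the closure of
\[
E'=\{R^m: T_i^m\in O'\text{ for all }i\ne j\}.
\]
Thus $\overline{R^nE'}$ is a neighborhood of the point $R^n\in\overline{O_j}$, so it meets $O_j$. Since $O_j$ is open, $R^nE'$ itself meets $O_j$. This gives $m$ with $R^{n+m}\in O_j$ and $T_i^{n+m}\in O_i$ for all $i\ne j$. Take $\ell=n+m$.
\end{proof}

We now recover the hard step, \cite[Proposition 3.5]{DKS}.

\begin{corollary}\label{C:quot}
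Let $d\ge2$ and $R_i=T_1^{-1}T_i$. If $T_1\times\dots\times T_d$ and each of $R_2,\dots,R_d$ are transitive, then so is $R_2\times\dots\times R_d$.
\end{corollary}

\begin{proof}
Applying Theorem~\ref{T:row} for $j=2,\dots,d$ in turn shows that $T_1\times R_2\times\dots\times R_d$ is transitive. Project a dense orbit onto the last $d-1$ coordinates.
\end{proof}

\subsection{The proof of Theorem~\ref{T:main}}
Write $\tau=T_1\times\dots\times T_d$.

\begin{proof}[Proof of the forward direction]
Take $x$ such that $(x,\dots,x)$ has a dense $\tau$-orbit. Its existence is already $(ii)$. If $i\ne j$ and $U,V\subseteq X$ are nonempty and open, some $n$ satisfies $T_i^nx\in U$ and $T_j^nx\in V$. Then $(T_i^{-1}T_j)^nU\cap V\ne\emptyset$, and $(i)$ follows from (F3).
\end{proof}

\begin{proof}[Proof of the converse direction]
Assume $(i)$ and $(ii)$. We argue by induction on $d$, and first show that $D(X)=X^d$. For $d=1$ this is clear. For $d\ge2$, the maps $R_i=T_1^{-1}T_i$, $2\le i\le d$, satisfy $(i)$ because $R_i^{-1}R_j=T_i^{-1}T_j$, and they satisfy $(ii)$ by Corollary~\ref{C:quot}. By the induction hypothesis, $\{(R_2^ny,\dots,R_d^ny):n\in\Z\}$ is dense in $X^{d-1}$ for a dense set of $y\in X$. Moreover,
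\[
(y,R_2^ny,\dots,R_d^ny)=(T_1^nx,\dots,T_d^nx)\in D(X),\qquad\text{where }x=T_1^{-n}y.
\]
Since $D(X)$ is closed, it equals $X^d$.

Now let $U\subseteq X$ be nonempty and open, and take $F$ as in (F1). By commutativity,
\[
X^d=D(X)=\bigcup_{f\in F}D(fU)=\bigcup_{f\in F}(f\times\dots\times f)D(U).
\]
By (F2), the closed set $D(U)$ has nonempty interior, so by $(ii)$ it contains a point with dense $\tau$-orbit. As $\tau D(U)=D(U)$, it contains the whole orbit, and hence $D(U)=X^d$. Lemma~\ref{L:baire} completes the proof.
\end{proof}

We end with a comment on the shape of the argument.

\begin{remark}
The closure in Step 1 cannot be avoided. Let $G=\langle T\rangle$, where $T$ is minimal, $T\times T$ is transitive, and $X$ has more than one point. By Lemma~\ref{L:top}(c), any two nonempty open subsets of $G$ meet, so $WW^{-1}=G$ for every nonempty open $W$. On the other hand, $N(U,V)\ne G$ when $U$ and $V$ are disjoint.
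\end{remark}

\end{document}
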